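\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\cc{\mathbb C}
\def\cK{\mathcal K}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\<{\langle}
\def\>{\rangle}
\def\wh{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Strict unimodality and connectivity of Kronecker products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the constituents of a Kronecker product $S^\la\otimes S^\mu$
are connected by moves of a single cell, unless $\la$ and $\mu$ are both
rectangles. This also holds locally, near every fat hook, and quantitatively,
as an isoperimetric inequality. The same approach gives a strict form of the
Pak--Panova unimodality lemma, with one cell removed, for all pairs of
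partitions.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
The \emph{Kronecker coefficient} $g(\la,\mu,\nu)$ is the multiplicity of the
irreducible $S_n$-module $S^\nu$ in $S^\la\otimes S^\mu$. Its nonnegativity is
a source of unimodal sequences. For $\la,\mu\vdash n$, let
$$
a_k(\la,\mu)\,=\sum_{\alpha\vdash k,\ \beta\vdash n-k}
c^\la_{\alpha\beta}\,c^\mu_{\alpha\beta}\,,
$$
where $c^\la_{\alpha\beta}$ are the Littlewood--Richardson coefficients, and
let $a_{-1}=0$. Pak and Panova \cite[Lemma~3.1]{PP1} showed that
\begin{equation}\label{e:PP}
a_k(\la,\mu)-a_{k-1}(\la,\mu)\,=\,g\bigl(\la,\mu,(n-k,k)\bigr),
\qquad 0\le k\le n/2,
\end{equation}
so this symmetric sequence is unimodal. When $\la=\mu$ is a rectangle, this is
Sylvester's theorem on $q$-binomial coefficients.

To ask whether the inequalities are strict is to ask about gaps in the
\emph{support}
$$
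\cK\,=\,\cK(\la,\mu)\,=\,\{\nu\vdash n:\ g(\la,\mu,\nu)>0\}.
$$
Strictness is understood for $q$-binomial coefficients \cite{PP1,PP2}. For
general $\la$ and $\mu$, there are positive rules when $\nu$ is a
hook~\cite{Bla} and, since very recently, when $\nu$ has two rows~\cite{LP}.
The extreme constituents have been studied in \cite{CM,Dvi,BW}. Much less is
known about what lies between the extremes. Gaps do occur, and deciding
membership in $\cK$ is NP-hard~\cite{IMW}.

In this paper we limit the gaps in an arbitrary Kronecker product. Our first
result is a strict version of the Pak--Panova lemma. Let
$$
a^-_k(\la,\mu)\,=\,\sum a_k(\la^-,\mu^-),
$$
where $\la^-$ and $\mu^-$ run over the partitions obtained from $\la$ and $\mu$
by removing a corner.

\begin{thm}\label{t:strict}
Let $\la,\mu\vdash n$ and $0\le r<s\le n/2$. If $a_{r-1}<a_r$ and
$a_{s-1}<a_s$, then
$$
a^-_{r-1}\,<\,a^-_r\,<\,\ldots\,<\,a^-_{s-1}\,.
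$$
Equivalently, for every $r\le k<s$, the support $\cK(\la,\mu)$ contains at
least one of the partitions
$$
(n-k,\,k),\qquad (n-k-1,\,k+1),\qquad (n-k-1,\,k,\,1).
$$
\end{thm}

There are no exceptional shapes. The theorem is the two-row case of a
statement about all \emph{fat hooks}
$$
\cH(p,q)\,=\,\{\nu:\ \nu_{p+1}\le q\},\qquad p,q\ge0,\quad p+q\ge1.
$$
Two partitions are \emph{adjacent} if one is obtained from the other by moving
one cell, and a \emph{path} is a sequence of partitions in which consecutive
terms are adjacent. Denote by $\cK^-$ the set of constituents of the
restriction of $S^\la\otimes S^\mu$ to $S_{n-1}$.

\begin{thm}\label{t:hook}
Let $\la,\mu\vdash n$, $n\ge2$, and let $\nu,\nu'\in\cK\cap\cH(p,q)$. Then there
is a path in $\cK^-\cap\cH(p,q)$ from a partition $\rho\subset\nu$ to a
partition $\rho'\subset\nu'$.
\end{thm}

If one of the factors is not a rectangle, we can move inside $\cK$ itself. A
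cell $(i,j)$ is \emph{outside} $\cH(p,q)$ if $i>p$ and $j>q$.

\begin{thm}\label{t:conn}
Suppose that $\la$ and $\mu$ are not both rectangles. Then $\cK(\la,\mu)$ is
connected. Moreover, any two partitions in $\cK\cap\cH(p,q)$ are joined by a
path in $\cK$ whose terms have at most three cells outside $\cH(p,q)$.
\end{thm}

The hypothesis is needed. If $\la=\mu$ is a rectangle with at least two rows
and two columns, then $(n)$ is an isolated point of $\cK$, and there are other
constituents.

Our last theorem says that the support has no narrow bottlenecks. Write
$f^\nu=\dim S^\nu$, and consider the probability measure
$$
\kappa(\nu)\,=\,\frac{g(\la,\mu,\nu)\,f^\nu}{f^\la f^\mu}\,.
$$
For $A\subseteq\cK$, let $\partial A$ be the set of partitions in
$\cK\smallsetminus A$ adjacent to a member of $A$.

\begin{thm}\label{t:iso}
Suppose that $\la,\mu\vdash n$ are not both rectangles. Then, for all
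$A\subseteq\cK$, we have
$$
\kappa(\partial A)\ \ge\ \frac{\kappa(A)\,\bigl(1-\kappa(A)\bigr)}{250\,n^{11}}\,.
$$
\end{thm}

It follows that the first row, the number of rows and the Durfee size of a
constituent have no gaps in their range, and that their distributions are
unimodal up to a polynomial factor (Corollary~\ref{c:stat}).

\smallskip

The proofs start from the irreducibility of $S^\la\otimes S^\mu$ under
$S_n\times S_n$. A transposition acting on one factor moves at most two cells
of a constituent, so $\cK$ is certainly connected by moves of two cells. There
are two difficulties in going further. First, a long product of transpositions
can wander far from $\cH(p,q)$. We prevent this by marking one point and
symmetrizing over the others after every step. Second, two cells must be
reduced to one. For this we express a transposition in terms of projections
which move a single cell.

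We should say what is not proved here. We do not characterize the vanishing of
individual Kronecker coefficients, and we give no new combinatorial
interpretation for them. These problems remain open in general.

\smallskip

Section~\ref{s:def} contains notation and an example. The Main Lemma is proved
in Section~\ref{s:main}, and Theorems~\ref{t:strict} and~\ref{t:hook} are
deduced from it in Section~\ref{s:app}. Sections~\ref{s:conn} and~\ref{s:iso}
prove Theorems~\ref{t:conn} and~\ref{t:iso}. Sources of ideas and open problems
are discussed in Section~\ref{s:fin}.

\section{Definitions, notation and examples}\label{s:def}

\subsection{Partitions and Young diagrams}
The \emph{content} of a cell $(i,j)$ is $j-i$. A \emph{corner} is a removable
cell. Distinct corners of $\la\vdash n$ have contents $x,y$ with
$2\le|x-y|<n$, and we identify corners with their contents. The number $c$ of
corners satisfies $c(c+1)\le2n$, and $c=1$ exactly when $\la$ is a rectangle.
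Note that two distinct partitions of $m$ are adjacent if and only if they
contain a common partition of $m-1$.

\subsection{Two actions on the tensor product}
Fix $\la,\mu\vdash n$ and let $Y=S^\la\otimes S^\mu$, with an invariant inner
product on each factor. Permutations act on $Y$ diagonally. For an operator
$u$ on $S^\la$, in particular for $u\in S_n$, we write $\wh u=u\otimes1$.
Throughout, $\tau$ is the transposition $(n-1\ \,n)$.

Let $Y_\nu$ be the isotypic component of type $\nu$ under $S_n$. For
$I\subseteq[n]$, let $G_I\cong S_{n-|I|}$ be the pointwise stabilizer of $I$.
The branching rule gives the following.

\begin{lemma}\label{l:local}
Let $j\notin I$. An operator on $Y$ which commutes with $G_{I\cup\{j\}}$ maps
the $G_I$-isotypic component of type $\rho$ into the sum of the components
whose types are equal or adjacent to $\rho$.
\end{lemma}

Fix $\cH=\cH(p,q)$. Denote by $e_I$ the orthogonal projection onto the sum of
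the $G_I$-isotypic components of $Y$ with type in $\cH$, and let
$e=e_{\{n\}}$. Since $\cH$ is closed under removing cells, we have
$e_IY\subseteq e_JY$ for $I\subseteq J$.

\subsection{Signed tensor powers}
Let $W=\cc^p\oplus\cc^q$, with the first summand even and the second odd. The
group $S_n$ acts unitarily on $W^{\otimes n}$ by permuting the factors, with a
sign whenever two odd vectors are exchanged. By the hook theorem of Berele and
Regev~\cite{BR}, the module $S^\nu$ occurs in $W^{\otimes n}$ if and only if
$\nu\in\cH$. For $q=0$ this is Schur--Weyl duality.

For a homogeneous $\varphi\in\End W$, let $\varphi^{(i)}$ apply $\varphi$ to the
$i$-th factor, with the sign $-1$ for each odd vector to its left when
$\varphi$ is odd. These operators generate $\End(W^{\otimes n})$, and
\begin{equation}\label{e:signs}
\pi\,\varphi^{(i)}\pi^{-1}=\varphi^{(\pi(i))}\quad(\pi\in S_n),\qquad
\varphi^{(i)}\psi^{(j)}=\pm\,\psi^{(j)}\varphi^{(i)}\quad(i\ne j).
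\end{equation}
Let $S_n$ act diagonally on $Z=Y\otimes W^{\otimes n}$. Operators on $Y$ or on
$W^{\otimes n}$ are also viewed as operators on $Z$. Consider the spaces of
invariants
$$
M=Z^{S_n}\ \subseteq\ M'=Z^{S_{n-1}}.
$$
Since $S_n$-modules are self-dual, the hook theorem shows that
\begin{equation}\label{e:M}
M=\bigoplus_{\nu\in\cK\cap\cH}M_\nu\,,\qquad\text{where}\quad
M_\nu=(Y_\nu\otimes W^{\otimes n})^{S_n}\ne0.
\end{equation}
For the same reason, applied to $S_{n-1}$, we have
\begin{equation}\label{e:M'}
M'\,\subseteq\,eY\otimes W^{\otimes n}.
\end{equation}

\subsection{Young's orthogonal form}
The module $S^\la$ has an orthonormal basis $v_T$, indexed by standard tableaux
of shape $\la$ and adapted to the chain $S_1\subset\dots\subset S_n$, such that
\begin{equation}\label{e:young}
(m-1\ \,m)\,v_T\,=\,d^{-1}\,v_T+\sqrt{1-d^{-2}}\;v_{T'}
\end{equation}
(see e.g.~\cite{OV}). Here $d$ is the content of $m$ in $T$ minus that of
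$m-1$, and $T'$ is $T$ with these two entries exchanged. If $T'$ is not
standard, then $d=\pm1$ and the second term is absent.

For a corner $x$ of $\la$ and $i\in[n]$, let $P_i^x$ be the orthogonal
projection of $S^\la$ onto its $G_{\{i\}}$-isotypic component of type $\la-x$.
Thus $P_n^x$ is the coordinate projection onto the tableaux with $n$ in the
corner $x$, and $\pi P_i^x\pi^{-1}=P^x_{\pi(i)}$.

\subsection{An example}\label{ss:ex}
Let $\la=(4,2)$ and $\mu=(3,3)$. Then
$$
S^\la\otimes S^\mu\,=\,S^{51}\oplus S^{411}\oplus S^{33}\oplus S^{321}\oplus
S^{2211},
$$
and
$$
(a_0,\ldots,a_6)=(0,1,1,2,1,1,0),\qquad (a^-_0,\ldots,a^-_5)=(1,3,5,5,3,1).
$$
The first sequence pauses between two ascents, because $(4,2)\notin\cK$. The
second does not. The two-row constituents are joined by the path
$51,\,411,\,321,\,33$, but by no path of two-row constituents.

\section{Main Lemma}\label{s:main}

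\noindent
We keep the notation of Section~\ref{s:def}, and assume that $n\ge2$.

\begin{lemma}[Main Lemma]\label{l:main}
Let $\Pi$ be an orthogonal projection on $Y$ which commutes with $S_{n-1}$.
Suppose that
$$
\text{\rm(i)}\ \ \Pi M\subseteq M,\qquad\qquad
\text{\rm(ii)}\ \ e\,[\Pi,\wh\tau\,]\,e=0.
$$
Then $\Pi$ acts on $M$ either as zero or as the identity.
\end{lemma}

\begin{proof}
Call an operator $C$ on $Z$ \emph{good} if
$$
\<m',[\Pi,C]\,m\>=0\qquad\text{for all }\ m,m'\in M.
$$
Good operators form a vector space. By (i), the vectors $m,m',\Pi m,\Pi m'$ are
all invariant, so this space is closed under conjugation by $S_n$. A good
operator which commutes with $S_n$ preserves $M$ and commutes with $\Pi$ there.
Hence a product of two such operators is good.

For $I\subseteq[n]$, let $\cC_I$ be the algebra generated by the operators
$\wh\sigma$, where $\sigma$ fixes every point outside $I$, and the operators
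$\varphi^{(i)}$, where $i\in I$. Then $\cC_I\,\cC_J\subseteq\cC_{I\cup J}$ and
$\pi\,\cC_I\,\pi^{-1}=\cC_{\pi(I)}$. For $C\in\cC_I$, the conjugate
$\pi C\pi^{-1}$ depends only on the restriction of $\pi$ to $I$.

We claim that all elements of $\cC_I$ are good. We use induction on $k=|I|$,
the case $k=0$ being trivial. By \eqref{e:signs}, it suffices to consider
$$
C\,=\,\wh\sigma\,\prod_{i\in I}\varphi_i^{(i)},
$$
where $\sigma$ is a permutation of $I$ and the $\varphi_i$ are homogeneous.

\smallskip
\emph{Case 1: $\sigma$ has at least two orbits on $I$.} Then $C=\pm\,C_1C_2$,
where $C_1\in\cC_{I_1}$, $C_2\in\cC_{I_2}$, and $I=I_1\sqcup I_2$ with both parts
nonempty. The operators $\sum_\pi\pi C_1\pi^{-1}$ and $\sum_\pi\pi C_2\pi^{-1}$
are good by induction, and commute with $S_n$. Therefore their product
$$
\sum_{\pi_1,\pi_2\in S_n}(\pi_1C_1\pi_1^{-1})\,(\pi_2\,C_2\,\pi_2^{-1})
$$
is good. If $\pi_1(I_1)$ meets $\pi_2(I_2)$, the corresponding term lies in
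$\cC_J$ with $|J|<k$, and is good. Otherwise some permutation agrees with
$\pi_1$ on $I_1$ and with $\pi_2$ on $I_2$, so the term is a conjugate of
$C_1C_2$. Conjugate operators give the same value of $\<m',[\Pi,\cdot\,]\,m\>$,
and there is at least one term of the second kind. Hence $C$ is good.

\smallskip
\emph{Case 2: $\sigma$ has one orbit on $I$.} After conjugation, we can assume
that $n\in I$. Then $\sigma=(j_1\,n)\cdots(j_{k-1}\,n)$ for some ordering of
$I\smallsetminus\{n\}$. Writing $\psi_t=\varphi_{j_t}$, we have $C=\pm\,C_0$, where
$$
C_0\,=\,\varphi_n^{(n)}\;\prod_{t=1}^{k-1}\wh{(j_t\,n)}\;\psi_t^{(j_t)}
$$
and the product is taken in order. Define
$$
T_t\,=\,\sum_{j=1}^{n-1}\wh{(j\,n)}\;\psi_t^{(j)},\qquad 1\le t<k.
$$
The operators $\Pi$, $\varphi_n^{(n)}$ and $T_t$ commute with $S_{n-1}$, so they
preserve $M'$. Clearly $\varphi_n^{(n)}$ commutes with $\Pi$. Conjugating (ii)
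by $S_{n-1}$ gives $e\,[\Pi,\wh{(j\,n)}]\,e=0$ for all $j<n$. By \eqref{e:M'},
it follows that
$$
\<m',[\Pi,T_t]\,m\>\,=\,\sum_{j=1}^{n-1}
\bigl\<m',\ e\,[\Pi,\wh{(j\,n)}]\,e\;\psi_t^{(j)}\,m\bigr\>\,=\,0
\qquad\text{for }\ m,m'\in M'.
$$
Thus every $T_t$ commutes with $\Pi$ on $M'$, and so does the product
$\varphi_n^{(n)}\,T_1\cdots T_{k-1}$. Since $M\subseteq M'$, this product is good.

Now expand the product. A term with a repeated summation index lies in $\cC_J$
with $|J|<k$, and is good. A term with distinct indices is a conjugate of
$C_0$, and $C_0$ itself occurs. As in Case~1, we conclude that $C$ is good.
This proves the claim.

\smallskip

Finally, write $Z=X\otimes S^\mu$, where $X=S^\la\otimes W^{\otimes n}$. Since
$S^\la$ is irreducible, $\cC_{[n]}=\End(X)\otimes1$. For a nonzero $m\in M$ we
then have $\cC_{[n]}\,m=X\otimes U$, where $U$ is the smallest subspace of
$S^\mu$ with $m\in X\otimes U$. As $m$ is invariant, $U$ is a nonzero submodule.
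Hence $U=S^\mu$ and $\cC_{[n]}\,m=Z$.

Suppose that $m\in\Pi M$ and $m'\in(1-\Pi)M$ are both nonzero. The claim gives
$\<m',C\,m\>=0$ for all $C\in\cC_{[n]}$. Thus $m'$ is orthogonal to $Z$, a
contradiction.
\end{proof}

\section{Special cases of the Main Lemma}\label{s:app}

\subsection{Proof of Theorem~\ref{t:hook}}
Let $\omega\in\cK\cap\cH$. The partitions of $n-1$ contained in $\omega$ all lie
in $\cK^-\cap\cH$ and are pairwise adjacent, so they belong to a single
connected component of this set. Let $A$ be the component determined in this
way by $\nu$. Let $\Pi$ be the projection onto the sum of the
$S_{n-1}$-isotypic components of $Y$ with type in $A$.

For every $\omega\in\cK\cap\cH$, the operator $\Pi$ is the identity on
$Y_\omega$ if $\omega$ determines the component $A$, and is zero on $Y_\omega$
otherwise. By \eqref{e:M}, condition (i) holds.

The operator $\wh\tau$ commutes with $S_{n-2}$, and no partition in $A$ is
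adjacent to a partition in $(\cK^-\cap\cH)\smallsetminus A$. Lemma~\ref{l:local}
gives
$$
(e-\Pi)\,\wh\tau\,\Pi\,=\,\Pi\,\wh\tau\,(e-\Pi)\,=\,0,
$$
which implies (ii).

Since $\Pi$ is the identity on $M_\nu\ne0$, the Main Lemma shows that it is the
identity on $M_{\nu'}\neq 0$. Therefore $\nu'$ also determines the component~$A$.
\qed

\subsection{Proof of Theorem~\ref{t:strict}}
The restriction of $Y$ to $S_{n-1}$ is the sum of all
$S^{\la^-}\otimes S^{\mu^-}$. By \eqref{e:PP}, for $k\le(n-1)/2$ the difference
$a^-_k-a^-_{k-1}$ is the multiplicity of $(n-1-k,k)$ in this restriction. By the
branching rule, it is positive exactly when $\cK$ contains one of the
partitions listed in the theorem.

Apply Theorem~\ref{t:hook} to $\cH(2,0)$, with $\nu=(n-r,r)$ and $\nu'=(n-s,s)$.
Along the path, the second row changes by one at each step. It is at most $r$
at the start and at least $s-1$ at the end. Hence $(n-1-k,k)\in\cK^-$ for all
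$r\le k<s$. \qed

\subsection{Hooks}
The same argument with $\cH(1,1)$ gives a dual version.

\begin{cor}
Suppose that $\cK(\la,\mu)$ contains $(n-r,1^r)$ and $(n-s,1^s)$. Then, for every
$r\le k<s$, it contains at least one of the partitions
$$
(n-k,1^k),\qquad (n-k-1,1^{k+1}),\qquad (n-k-1,2,1^{k-1}).
$$
\end{cor}

\section{Connectivity}\label{s:conn}

\subsection{A formula for a transposition}
Throughout this section, $\la$ is not a rectangle. For distinct corners $x,y$
of $\la$, let $Q_{xy}$ be the coordinate projection of $S^\la$ onto the tableaux
with $n$ in $x$ and $n-1$ in $y$. Let $D_x^+$ and $D_x^-$ be the coordinate
projections onto the tableaux with $n$ in $x$, and with $n-1$ immediately to the
left of it and immediately above it, respectively. Either may be zero. Put
$D_x=D_x^++D_x^-$.

Every tableau is of exactly one of these types. By \eqref{e:young}, we have
\begin{align}
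\tau\,&=\,\sum_{x\ne y}\Bigl(P_n^x\,\tau\,P_n^y+\frac{Q_{xy}}{x-y}\Bigr)
+\sum_x\,(D_x^+-D_x^-),\label{e:tau}\\
D_x\,&=\,P_n^x-\sum_{y\ne x}Q_{xy}\,.\label{e:D}
\end{align}
The next lemma expresses all these terms through the projections $P_i^x$.

\begin{lemma}\label{l:id}
Let $x\ne y$ be corners of $\la$, and let $u=y-x$. Put
$$
t_\pm\,=\,1-\frac{2}{u(u\pm1)}\,,\qquad \gamma\,=\,\frac{n\,f^{\la-y}}{f^\la}\,.
$$
Then $0\le t_\pm\le1$, $\ |t_+-t_-|\ge4/n^3$, $\ \gamma\ge1$, and
\begin{align}
Q_{xy}\,&=\,(1-u^{-2})^{-1}\,P_n^x\,P_{n-1}^y\,P_n^x\,,\label{e:Q}\\
P_n^x\,\tau\,P_n^y\,&=\,(x-y)\,P_n^x\,P_{n-1}^x\,P_n^y\,,\label{e:off}\\
(t_+-t_-)\,(D_x^+-D_x^-)\,&=\,\frac2\gamma\,\sum_{k=1}^{n-2}
\bigl(D_x\,P_k^y\,D_x\bigr)^2-(t_++t_-)\,D_x\,.\label{e:dom}
\end{align}
\end{lemma}

\begin{proof}
The bounds on $t_\pm$ follow from $2\le|u|<n$ and
$t_+-t_-=4/\bigl(u(u^2-1)\bigr)$. We have $\gamma\ge1$ because $S^\la$ occurs in
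the module induced from $S^{\la-y}$.

Recall that $P^y_{n-1}=\tau P^y_n\tau$. If $T$ has $n$ in $x$, then
$P_n^y\,\tau\,v_T$ vanishes unless $n-1$ is in $y$, in which case it equals
$\sqrt{1-u^{-2}}\;v_{T'}$. This gives \eqref{e:Q}. The image of
$P_n^x\,\tau\,P_n^y$ lies in the image of $Q_{xy}$, where $P_n^x\,\tau\,P_n^x$ acts
as the scalar $1/(x-y)$. This gives \eqref{e:off}.

For \eqref{e:dom}, consider first $k=n-2$. We have $P_k^y=\pi^{-1}P_n^y\,\pi$,
where $\pi=\tau\cdot(n-2\ \,n-1)$. Let $T$ be a tableau selected by $D_x^\pm$, so
that $n-1$ has content $x\mp1$. Neither $n$ nor $n-1$ lies in $y$. Hence
$P_n^y\,\pi\,v_T=0$ unless $n-2$ lies in $y$. If it does, two applications of
\eqref{e:young} give
$$
P_n^y\,\pi\,v_T\,=\,\sqrt{\bigl(1-(u\pm1)^{-2}\bigr)\bigl(1-u^{-2}\bigr)}\;v_{T''}
\,=\,\sqrt{t_\pm}\;v_{T''}\,,
$$
where $T''$ has $n$ in $y$, $n-1$ in $x$, and $n-2$ in the cell which held $n-1$.
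The map $T\mapsto T''$ is injective. So $D_xP_k^yD_x$ is diagonal, and its
nonzero entries equal $t_+$ on the image of $D_x^+$ and $t_-$ on the image of
$D_x^-$. Therefore
$$
\bigl(D_xP_k^yD_x\bigr)^2\,=\,t_+\,D_x^+P_k^yD_x^+\,+\,t_-\,D_x^-P_k^yD_x^-\,.
$$
The projections $D_x^\pm$ commute with $S_{n-2}$, so this holds for all
$k\le n-2$.

The operator $\sum_{k=1}^nP_k^y$ commutes with $S_n$. By Schur's lemma it is a
scalar, and taking traces shows that the scalar is $\gamma$. Also,
$P_n^yD_x^\pm=0$, and $P_{n-1}^yD_x^\pm=\pm\,\tau P_n^yD_x^\pm=0$. Summing over
$k$, we obtain
$$
\sum_{k=1}^{n-2}\bigl(D_xP_k^yD_x\bigr)^2\,=\,\gamma\,(t_+D_x^++t_-D_x^-),
$$
which is equivalent to \eqref{e:dom}.
\end{proof}

Since $\la$ is not a rectangle, for every corner $x$ there is another corner $y$
to use in \eqref{e:dom}. Combining \eqref{e:tau}--\eqref{e:dom} gives the
following.

\begin{cor}\label{c:poly}
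If $\la$ is not a rectangle, then the operator $\tau$ on $S^\la$ is a linear
combination of products of the projections $P_i^x$. In each product, the indices
$i$ lie in a set of the form $\{k,\,n-1,\,n\}$.
\end{cor}

\subsection{Proof of Theorem~\ref{t:conn}}
By symmetry, we can assume that $\la$ is not a rectangle. Let $\cK_3$ be the set
of partitions in $\cK$ with at most three cells outside $\cH$. Fix
$\nu\in\cK\cap\cH$, let $A$ be its connected component in $\cK_3$, and let $\Pi$
be the projection onto $\bigoplus_{\omega\in A}Y_\omega$. Since $\Pi$ commutes
with $S_n$, condition (i) of the Main Lemma holds.

Let $I=\{k,n-1,n\}$. By the branching rule, $e_IY$ is contained in
$\bigoplus_{\omega\in\cK_3}Y_\omega$. For $i\in I$, the operators $\Pi$ and
$\wh P_i^x$ commute with $G_I$, so they preserve $e_IY$. Moreover, $\wh P_i^x$
commutes with $G_{\{i\}}$, and no partition in $A$ is adjacent to a partition in
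$\cK_3\smallsetminus A$. By Lemma~\ref{l:local}, the operator $\wh P_i^x$ preserves
both $\Pi\,e_IY$ and $(1-\Pi)\,e_IY$. In other words, it commutes with $\Pi$ on
$e_IY$.

The same is then true of any product of these projections with indices in $I$.
We have $eY\subseteq e_IY$ for every $k$, so Corollary~\ref{c:poly} gives
$[\Pi,\wh\tau\,]\,e=0$. This implies (ii).

By the Main Lemma, $\Pi$ is the identity on $M$. Now \eqref{e:M} shows that
$\cK\cap\cH\subseteq A$, which is the second assertion of the theorem. The first
is the case $\cH=\cH(n,0)$. \qed

\section{Quantitative version}\label{s:iso}

\subsection{Proof of Theorem~\ref{t:iso}}
Again assume that $\la$ is not a rectangle, and let $c$ be its number of
corners. Let $\Pi$ be the projection onto $\bigoplus_{\nu\in A}Y_\nu$. We use the
normalized Hilbert--Schmidt norm $\|B\|_2^2=\tr(B^*B)/\dim Y$ on $\End Y$. For an
operator $v$ on $S^\la$, put
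$$
\delta(v)\,=\,\bigl\|\,[\Pi,\wh v\,]\,\bigr\|_2\,.
$$
This is a seminorm, and $\delta(vw)\le\delta(v)+\delta(w)$ when $v$ and $w$ have
operator norm at most~$1$. We bound $\delta(\tau)$ from both sides.

\smallskip
\emph{Upper bound.} Let $\varepsilon=\sqrt{2\,\kappa(\partial A)}$. The operator
$(1-\Pi)\,\wh P_i^x\,\Pi$ has operator norm at most $1$. By Lemma~\ref{l:local},
its image lies in $\bigoplus_{\nu\in\partial A}Y_\nu$. Hence
$$
\delta(P_i^x)^2\,=\,2\,\bigl\|(1-\Pi)\,\wh P_i^x\,\Pi\bigr\|_2^2\,\le\,\varepsilon^2.
$$
From \eqref{e:Q}, \eqref{e:off} and \eqref{e:D}, respectively, we get
$$
\delta(Q_{xy})\le4\,\varepsilon,\qquad
\delta(P_n^x\,\tau\,P_n^y)\le3n\,\varepsilon,\qquad
\delta(D_x)\le4c\,\varepsilon.
$$
Each square in \eqref{e:dom} is a product of six projections, so its seminorm is
at most $(16c+2)\,\varepsilon\le18c\,\varepsilon$. By Lemma~\ref{l:id},
$$
\delta(D_x^+-D_x^-)\,\le\,\frac{n^3}4\,(36\,c\,n+8c)\,\varepsilon
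\,\le\,10\,c\,n^4\varepsilon.
$$
Since $c^2\le2n$, formula \eqref{e:tau} gives
\begin{equation}\label{e:up}
\delta(\tau)\,\le\,2n\,(3n+2)\,\varepsilon+20\,n^5\varepsilon\,\le\,21\,n^5\varepsilon.
\end{equation}

\smallskip
\emph{Lower bound.} Consider the unitary representation
$B\mapsto\wh\sigma B\,\wh\sigma^{-1}$ of $S_n$ on $\End Y$. The projection of $\Pi$
onto its invariants is $1\otimes B_0$, where $B_0$ is the normalized partial trace
of $\Pi$. Since $\Pi$ commutes with the diagonal action, $B_0$ commutes with $S_n$
on $S^\mu$. Thus $B_0$ is the scalar $\kappa(A)$.

By Frobenius's formula, the average of all transpositions acts on $S^\omega$ as
the sum of the contents of $\omega$ divided by $\binom n2$. For $\omega\ne(n)$,
this is at most $1-2/(n-1)$; see~\cite{DS}. Therefore the average of
$\|\wh\sigma\,\Pi\,\wh\sigma-\Pi\|_2^2=\delta(\sigma)^2$ over all transpositions
$\sigma$ is at least $4\,\|\Pi-\kappa(A)\|_2^2/(n-1)$. All these terms are equal,
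again because $\Pi$ commutes with the diagonal action. Hence
\begin{equation}\label{e:low}
\delta(\tau)^2\,\ge\,\frac4{n-1}\;\kappa(A)\,\bigl(1-\kappa(A)\bigr).
\end{equation}
By \eqref{e:up}, the left side is at most $882\,n^{10}\,\kappa(\partial A)$, and the
theorem follows. \qed

\subsection{Unimodality of statistics}
Call an integer-valued function $F$ on partitions \emph{Lipschitz} if its values
on adjacent partitions differ by at most one. Examples are the length of any
fixed row or column, the Durfee size, and the number of cells outside any fat
hook.

\begin{cor}\label{c:stat}
Suppose that $\la,\mu\vdash n$ are not both rectangles, and let $F$ be Lipschitz.
Then, for every integer $k$,
$$
\kappa(F=k)\ \ge\ \frac{\min\bigl\{\kappa(F<k),\ \kappa(F>k)\bigr\}}{500\,n^{11}}\,.
$$
In particular, the values of $F$ on $\cK(\la,\mu)$ form an interval.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:iso} to $A=\{\nu\in\cK:F(\nu)<k\}$. We have $F=k$ on
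$\partial A$, and $z(1-z)\ge\frac12\min\{z,1-z\}$ for $0\le z\le1$.
\end{proof}

We also obtain an inequality between individual coefficients.

\begin{cor}
Suppose that $\la,\mu\vdash n$ are not both rectangles, and let $\nu\in\cK$ with
$\kappa(\nu)\le1/2$. Then some partition $\omega$ adjacent to $\nu$ satisfies
$$
g(\la,\mu,\omega)\ \ge\ \frac{g(\la,\mu,\nu)}{1000\,n^{13}}\,.
$$
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:iso} to $A=\{\nu\}$. At most $2n$ partitions $\omega$ are
adjacent to $\nu$, and each satisfies $f^\omega\le n\,f^{\omega\cap\nu}\le n\,f^\nu$.
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{}
The example in \S\ref{ss:ex} shows that $a^-_k$ cannot be replaced by $a_k$ in
Theorem~\ref{t:strict}, and that the paths in Theorem~\ref{t:conn} must sometimes
leave the hook. We do not know whether two consecutive two-row coefficients can
vanish between two positive ones. By Theorem~\ref{t:strict}, any such gap forces a
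three-row coefficient to be positive.

\subsection{}
The marked point in the Main Lemma was suggested by the argument of Jerrum and
Sinclair~\cite{JS}, who pass between perfect matchings through near-perfect ones,
unwinding one cycle at a time. Related devices are the spare generators used by
Morita, Sakasai and Suzuki~\cite{MSS} for Lie algebras of derivations, and the
ancillary systems used by Marvian~\cite{Mar} for symmetric quantum circuits. The
bound \eqref{e:low} is the spectral gap for random transpositions, due to Diaconis
and Shahshahani~\cite{DS}.

\subsection{}
The exponent in Theorem~\ref{t:iso} has not been optimized. If $\partial A$ is
enlarged to allow moves of two cells, then \eqref{e:low} alone gives
$\kappa(\partial A)\ge\frac2n\,\kappa(A)(1-\kappa(A))$, for all $\la$ and $\mu$. It
would be more interesting to have a quantitative form of Theorem~\ref{t:hook}. This
does not follow from Theorem~\ref{t:iso}, since a fat hook usually has very small
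measure.

\subsection{}
Monical, Tokcan and Yong~\cite{MTY} conjectured a convexity property of Kronecker
products, the saturation of their Newton polytopes; see also~\cite{PZ}. That
property concerns the monomial expansion. Our results concern the Schur expansion,
where exact convexity fails, as in \S\ref{ss:ex}. Is $\cK\cap\cH(p,0)$ convex up to a
number of cells depending only on $p$, if a bounded number of further cells is
allowed below row $p$? For $p=2$ this follows from Theorem~\ref{t:strict}.

{\footnotesize
\begin{thebibliography}{MTY}

\bibitem[BR]{BR}
A.~Berele and A.~Regev, Hook Young diagrams with applications to combinatorics
and to representations of Lie superalgebras, \emph{Adv. Math.} \textbf{64} (1987),
118--175.

\bibitem[BW]{BW}
C.~Bessenrodt and S.~van Willigenburg, On (almost) extreme components in Kronecker
products of characters of the symmetric groups, {\tt arXiv:1105.3170}.

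\bibitem[Bla]{Bla}
J.~Blasiak, Kronecker coefficients for one hook shape, {\tt arXiv:1209.2018}.

\bibitem[CM]{CM}
M.~Clausen and H.~Meier, Extreme irreduzible Konstituenten in Tensordarstellungen
symmetrischer Gruppen, \emph{Bayreuth. Math. Schr.} \textbf{45} (1993), 1--17.

\bibitem[DS]{DS}
P.~Diaconis and M.~Shahshahani, Generating a random permutation with random
transpositions, \emph{Z.~Wahrsch. Verw. Gebiete} \textbf{57} (1981), 159--179.

\bibitem[Dvi]{Dvi}
Y.~Dvir, On the Kronecker product of $S_n$ characters, \emph{J.~Algebra}
\textbf{154} (1993), 125--140.

\bibitem[IMW]{IMW}
C.~Ikenmeyer, K.~D.~Mulmuley and M.~Walter, On vanishing of Kronecker coefficients,
\emph{Comput. Complexity} \textbf{26} (2017), 949--992.

\bibitem[JS]{JS}
M.~Jerrum and A.~Sinclair, Approximating the permanent, \emph{SIAM J.~Comput.}
\textbf{18} (1989), 1149--1178.

\bibitem[LP]{LP}
A.~Lauda and G.~Panova, Two-row Kronecker coefficients via Gaussian forests,
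{\tt arXiv:2612.11653}.

\bibitem[Mar]{Mar}
I.~Marvian, Restrictions on realizable unitary operations imposed by symmetry and
locality, \emph{Nature Physics} \textbf{18} (2022), 283--289.

\bibitem[MTY]{MTY}
C.~Monical, N.~Tokcan and A.~Yong, Newton polytopes in algebraic combinatorics,
\emph{Selecta Math.} \textbf{25} (2019), Paper~66.

\bibitem[MSS]{MSS}
S.~Morita, T.~Sakasai and M.~Suzuki, Abelianizations of derivation Lie algebras of
the free associative algebra and the free Lie algebra, \emph{Duke Math.~J.}
\textbf{162} (2013), 965--1002.

\bibitem[OV]{OV}
A.~Okounkov and A.~Vershik, A new approach to representation theory of symmetric
groups, \emph{Selecta Math.} \textbf{2} (1996), 581--605.

\bibitem[PP1]{PP1}
I.~Pak and G.~Panova, Unimodality via Kronecker products, \emph{J.~Algebraic
Combin.} \textbf{40} (2014), 1103--1120.

\bibitem[PP2]{PP2}
I.~Pak and G.~Panova, Strict unimodality of $q$-binomial coefficients,
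\emph{C.~R. Math. Acad. Sci. Paris} \textbf{351} (2013), 415--418.

\bibitem[PZ]{PZ}
G.~Panova and C.~Zhao, The Newton polytope of the Kronecker product,
{\tt arXiv:2311.10276}.

\end{thebibliography}
}
\end{document}
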